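\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\s{\mathfrak s}
\newcommand\m{\mathfrak m}
\newcommand\D{\mathcal D}
\newcommand\T{\mathcal T}
\newcommand\U{\mathcal U}
\newcommand\OO{\mathcal O}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\vac{\mathbf 1}
\newcommand\ch{\operatorname{ch}}
\newcommand\hgt{\operatorname{ht}}

\begin{document}
\title[Conformal embeddings and the pure spinor cone]{Conformal embeddings and the hidden symmetry of the pure spinor cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the punctured cone over $Gr(2,4)$, over the spinor tenfold, or over the Cayley plane. Using the conformality criterion of Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v se, we prove that the global chiral differential operators on $X$ form the simple affine vertex algebra $V_{-2}(D_4)$, $V_{-3}(E_6)$ or $V_{-4}(E_7)$, respectively. We also show that the higher cohomology consists of exactly three irreducible modules. This establishes the hidden symmetry predicted by Eager, Lockhart and Sharpe. For pure spinors we deduce the bijection between $H^0$ and $H^3$ conjectured by Aisaka, Arroyo, Berkovits and Nekrasov, and we prove the proposed closed formula for the partition function to all orders.
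\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth complex variety carrying a sheaf $\D$ of chiral differential operators.
\begin{defi}
The space of states of the $\beta\gamma$ system on $X$ is $H^*(X,\D)$, regarded as a module over the vertex algebra $H^0(X,\D)$.
\end{defi}
Take for $X$ the cone, with its vertex removed, over $Gr(2,4)\subset\mathbb P^5$, over the spinor variety in $\mathbb P^{15}$, or over the Cayley plane in $\mathbb P^{26}$. We solve two problems for these cones.
\begin{enumerate}
\item Identify the vertex algebra $H^0(X,\D)$.
\item Determine all the modules $H^i(X,\D)$, and compute the partition function.
\end{enumerate}

The second cone is the space of pure spinors in ten dimensions. Its $\beta\gamma$ system is the ghost sector of the covariant superstring of Berkovits \cite{Be}, \cite{N}. Aisaka, Arroyo, Berkovits and Nekrasov \cite{AABN} computed the partition function up to weight five. They argued that only $H^0$ and $H^3$ contribute to it, and conjectured a bijection between these two spaces.

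Levasseur, Smith and Stafford \cite{LSS} showed that the ordinary differential operators on the three cones are quotients of $U(\g)$, with $\g$ of type $D_4$, $E_6$, $E_7$. Eager, Lockhart and Sharpe \cite{ELS} predicted an affine counterpart: the states should form irreducible $\widehat\g$-modules of level $k=-2,-3,-4$. They also proposed a theta function formula for the pure spinor partition function and matched it with the six known coefficients. The construction of the currents was left open.

For $D_4$, the currents were found in a Landau--Ginzburg model in \cite{DG}. This cone is also accessible through the BRST methods of \cite{AA} and \cite{ADS}, so we claim no novelty for its $H^0$. For pure spinors, Movshev \cite{M1}, \cite{M2} defined a space of states in a different way, by local cohomology of a loop space, and gave a formula for its unrefined partition function. Unpublished work of his on the $E_6$ symmetry is mentioned in \cite{ELS}. Free field realizations of the three algebras $V_k(\g)$ appear in \cite{BMR}. We know of no earlier determination of $H^*(X,\D)$, or even of $H^0(X,\D)$, for the two exceptional cones.

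Our starting point is that the manifest symmetry $\g^0$ of $X$ is, at level $k$, one of the equal rank conformal subalgebras of $\g$ classified in \cite{AKMPP}. The method of that paper is to compute conformal weights from the Casimir element of $\g^0$, and thereby to exclude unwanted primitive vectors. In Section \ref{conf} we apply it to all conjugates of $\g^0$ at once. This yields the quadratic relations of $V_k(\g)$, and leaves only two possible highest weights in the modules we need.

Section \ref{loc} shows that these relations turn a localization of $V_k(\g)$ into the sheaf $\D$: see Theorem \ref{cdo}. The higher cohomology is then local cohomology of $V_k(\g)$, and by Section \ref{conf} it is detected by two finite-dimensional graded pieces. We compute these in Section \ref{coh} and obtain the main result, Theorem \ref{main}. For pure spinors it reads
$$H^0=V_{-3}(E_6),\qquad H^3\cong H^7\cong\sigma H^0,\qquad H^{10}\cong\sigma^2H^0,$$
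where $\sigma$ is spectral flow, and all other groups vanish. Decompositions under $\widehat{\g^0}$ and partition functions are given in Section \ref{expl}. The closed formula of \cite{ELS} is Theorem \ref{char}(3).

\section{Setup and preliminary results}
\subsection{Notation}
Let $\g$ be of type $D_4$, $E_6$ or $E_7$, with root system $\Delta$, simple roots $\alpha_i$, fundamental weights $\varpi_i$, highest root $\theta$ and Weyl vector $\rho$. We identify $\g$ with $\g^*$ by the invariant form with $(\theta,\theta)=2$. Fix a minuscule weight $\varpi=\varpi_p$. Its eigenspaces give a grading
$$\g=\g^{-1}\oplus\g^0\oplus\g^1,\qquad \g^0=\s\oplus\C\varpi,$$
with $\s$ simple and $\g^{\pm1}$ abelian. Let $G^0$ be the connected subgroup of the adjoint group with Lie algebra $\g^0$. Put
$$X=G^0e_{-\theta}\subset\g^{-1},\qquad \pi:X\to Y=X/\C^*,\qquad A=S(\g^1)=\C[\g^{-1}],$$
and let $\m\subset A$ be the ideal of the origin. The numerical data depend on one even integer $d$.
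\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$\g$&$d$&$k$&$\s$&$\dim\g^1$&$Y$\\\hline
$D_4$&$2$&$-2$&$A_3$&$6$&$Gr(2,4)$\\
$E_6$&$4$&$-3$&$D_5$&$16$&spinor tenfold\\
$E_7$&$6$&$-4$&$E_6$&$27$&Cayley plane
\end{tabular}
\end{center}
The Coxeter numbers of $\g$ and $\s$ are $3d$ and $2d$, and
\begin{equation}\label{num}
k=-1-\tfrac d2,\qquad k|\varpi|^2=-d,\qquad\dim Y=3d-2,\qquad K_Y=\OO(-2d).
\end{equation}

Let $V=V_k(\g)$ be the simple affine vertex algebra, with translation operator $\partial$ and Sugawara vector $\omega_\g$. We identify $x\in\g$ with $x_{(-1)}\vac$. On a $V$-module $M$, we call the eigenvalues of $\varpi_{(0)}$ \emph{charges}, and the eigenvalues of
$$L=(\omega_\g+\partial\varpi)_{(1)}=(\omega_\g)_{(1)}-\varpi_{(0)}$$
\emph{$L$-weights}. We write $M_N$ for the subspace of $L$-weight $N$, and $M_{N,n}$ for its part of charge $n$. For $x\in\g^j$, the mode $x_{(n)}$ changes the $L$-weight by $-n-j$.

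The modes of $\g^1$ commute with each other. Hence $A$ acts on $M$ through $x\mapsto x_{(-1)}$, preserving each $M_N$, and all modes of $\g^1$ are $A$-linear. By the PBW theorem, $V=\bigoplus_{N\ge0}V_N$, each $V_N$ is a finitely generated $A$-module, and
\begin{equation}\label{bound}
V_{N,n}=0\quad\text{for } n<-N/2.
\end{equation}

For $\ell\in\Z$, the spectral flow $\sigma^\ell M$ is the space $M$ on which $x_{(n)}$, $x\in\g^j$, acts as
$$x_{(n+\ell j)}+\ell k(\varpi,x)\delta_{n,0}.$$
It is again a $V$-module \cite{Li}, and it is irreducible if $M$ is. The flow $\sigma$ adds $-d$ to $\varpi_{(0)}$ and $\varpi_{(0)}-d/2$ to $(\omega_\g)_{(1)}$. Therefore
\begin{equation}\label{flow}
M_{N,n}=(\sigma M)_{N+n+d/2,\,n-d}.
\end{equation}
In particular $\vac$ has bidegree $(d/2,-d)$ in $\sigma V$ and bidegree $(0,-2d)$ in $\sigma^2V$. In $\sigma V$ it is a $\widehat\g$-highest weight vector, of $\g$-weight $k\varpi$.

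\subsection{Chiral differential operators}\label{gms}
We recall some facts from \cite{GMS}. Let $\D$ be a $\Z_{\ge0}$-graded vertex algebra. The $(-1)$-product makes $\D_0$ a commutative algebra, and it makes
$$\Omega(\D)=(\D_0)_{(-1)}\partial\D_0,\qquad \T(\D)=\D_1/\Omega(\D)$$
into $\D_0$-modules. The map $\partial:\D_0\to\Omega(\D)$ is a derivation, and $\T(\D)$ acts on $\D_0$ by derivations through the $(0)$-product. The $(1)$-product is a $\D_0$-bilinear pairing of $\T(\D)$ with $\Omega(\D)$, such that $\langle\tau,\partial f\rangle=\tau(f)$. These data are part of the vertex algebroid $\D_{\le1}$. Its enveloping vertex algebra $U(\D_{\le1})$ maps canonically to $\D$.

A sheaf of graded vertex algebras on a smooth variety $X$ is a sheaf of \emph{chiral differential operators} (CDO) if $\D_0=\OO_X$ and the natural maps
$$\Omega_X\to\Omega(\D),\qquad\T(\D)\to\T_X,\qquad U(\D_{\le1})\to\D$$
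are isomorphisms. If the first two are isomorphisms, then $U(\D_{\le1})$ is a CDO. Every CDO has a canonical filtration, finite in each degree, with
\begin{equation}\label{pbw}
\operatorname{gr}\D=\bigotimes_{j\ge1}S\bigl((\T_X\oplus\Omega_X)[j]\bigr).
\end{equation}
Here $[j]$ indicates degree $j$, and $f_{(-1)}$ acts on $\operatorname{gr}\D$ as multiplication by $f\in\OO_X$. If CDO on $X$ exist, their isomorphism classes form a torsor under $\mathbb H^1(X,\Omega^2\to\Omega^{3,cl})$.

\begin{lemma}\label{ideal}
A nonzero graded ideal of a CDO has a nonzero component of degree $0$.
\end{lemma}
\begin{proof}
Choose local coordinates $u^i$ and lifts $\tau_i\in\D_1$ of $\partial/\partial u^i$. By \eqref{pbw}, a local section is uniquely a sum of ordered monomials in the $(\tau_i)_{(-j)}$ and $u^i_{(-j-1)}$, $j\ge1$, applied to functions. A section of least degree in the ideal is killed by the modes $u^i_{(j-1)}$ and $(\tau_i)_{(j)}$, $j\ge1$. The former act as $-\partial/\partial(\tau_i)_{(-j)}$, so no $\tau_i$ occurs in the section. The latter then act as $\partial/\partial u^i_{(-j-1)}$, so the section is a function.
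\end{proof}

\subsection{Highest weight orbits and homogeneous bundles}\label{bott}
We use Kostant's theorem on quadrics \cite[Ch.~10]{P}. It says that the ideal of the cone of highest weight vectors in an irreducible module $E$ is generated by the invariant complement of the Cartan square in $S^2E^*$. The coordinate ring of the cone is the sum of the Cartan powers of $E^*$.

Let $\lambda$ be the highest weight of the $\s$-module $\g^1$. It is a minuscule fundamental weight, and we call $\alpha$ the corresponding simple root. Let $\theta_\s$ and $\rho_\s$ be the highest root and the Weyl vector of $\s$. Let $\Phi$ be the set of roots $\beta$ of $\s$ with $(\beta,\lambda)=1$. At the point $[e_{-\theta}]$, the fibre of $\OO(1)$ has weight $\lambda$ and the fibre of $\T_Y$ has weights $\Phi$. Thus
\begin{equation}\label{phi}
|\Phi|=3d-2,\qquad\sum_{\beta\in\Phi}\beta=2d\lambda,\qquad 2d|\lambda|^2=3d-2.
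\end{equation}

Consider the irreducible homogeneous bundle on $Y$ of highest weight $\xi$. By Bott's theorem \cite{Bo}, it is acyclic if $\xi+\rho_\s$ is singular. Otherwise its cohomology is one irreducible $\s$-module, placed in degree $\#\{\beta\in\Phi\mid(\xi+\rho_\s,\beta)<0\}$. In that case $|\xi+\rho_\s|\ge|\rho_\s|$, with equality exactly when the module is trivial.

Finally, the part of charge $n$ of $\pi_*\Omega_X^r$ is an extension
\begin{equation}\label{ext}
0\to\Omega^r_Y(n)\to(\pi_*\Omega^r_X)_n\to\Omega_Y^{r-1}(n)\to0.
\end{equation}
For $n=0$ the connecting map is, up to sign, the cup product with $c_1(\OO(1))$.

\section{Two consequences of conformality}\label{conf}
The following criterion drives the argument.
\begin{theorem}\cite[Theorem 3.1]{AKMPP}\label{crit}
Let $\mathfrak a$ be a maximal equal rank reductive subalgebra of a simple Lie algebra $\g$. At a level where both Sugawara vectors are defined, $\omega_{\mathfrak a}=\omega_\g$ in the simple affine vertex algebra of $\g$ if and only if the two central charges agree.
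\end{theorem}
For our pairs $(\g,\g^0)$ both central charges equal $-6d-2$. Let $\mathcal E$ be the orbit of $\varpi$ under $\operatorname{Aut}\Delta$, and let $\g_\eta$ be the centralizer of $\eta\in\mathcal E$. Then in $V$ we have
\begin{equation}\label{all}
\omega_{\g_\eta}=\omega_\g\qquad\text{for all }\eta\in\mathcal E.
\end{equation}
The two statements of this section can also be extracted from the work of Arakawa and Moreau \cite{AM} on Joseph ideals. We derive them directly from \eqref{all}.

Write $S^2\g=V(2\theta)\oplus R\oplus\C\kappa$, where $\kappa$ is the Casimir tensor. In types $E_6$ and $E_7$ the $\g$-module $R$ is irreducible, of dimension $650$ and $1539$. In type $D_4$ it is the sum of three inequivalent modules of dimension $35$, which are permuted by triality. Define $s:S^2\g\to V$ by $s(xy)=\frac12(x_{(-1)}y+y_{(-1)}x)$.

\begin{lemma}\label{rel}
We have $s(R)=0$, and $(e_\theta)_{(-1)}^m\vac\ne0$ for all $m\ge0$.
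\end{lemma}
\begin{proof}
Since $k<0$, the second claim follows by induction from
$$(e_{-\theta})_{(1)}(e_\theta)_{(-1)}^m\vac=m(k-m+1)(e_\theta)_{(-1)}^{m-1}\vac.$$
By \eqref{all}, the kernel of $s$ contains the difference of a multiple of $\kappa$ and a nonzero element of $S^2\g^0$. This difference is not a multiple of $\kappa$. The kernel is stable under $\operatorname{Aut}\g$ and does not contain $V(2\theta)$, so it contains $R$.
\end{proof}

\begin{prop}\label{hw}
Let $v$ be a nonzero $\widehat\g$-highest weight vector in a $V$-module, of $\g$-weight $\mu=\sum\mu_i\varpi_i$. If $\mu_i\in\Z_{\ge0}$ for all $i\ne p$, then $\mu=0$ or $\mu=k\varpi$.
\end{prop}
\begin{proof}
Let $\rho_\eta$ be the half sum of the positive roots orthogonal to $\eta\in\mathcal E$. The eigenvalue of $(\omega_{\g_\eta})_{(1)}$ on $v$ is
$$\frac{|\mu|^2-(\mu,\eta)^2/|\eta|^2+2(\mu,\rho_\eta)}{2(k+2d)}+\frac{(\mu,\eta)^2}{2k|\eta|^2}
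=\frac{|\mu|^2+2(\mu,\rho_\eta)-2(\mu,\eta)^2}{2(k+2d)},$$
where we used \eqref{num}. By \eqref{all}, the number $(\mu,\rho_\eta)-(\mu,\eta)^2$ does not depend on $\eta$.

If $(\eta,\alpha_i)=1$, then $s_i\eta=\eta-\alpha_i$ and $\rho_{s_i\eta}=s_i\rho_\eta$. Comparing $\eta$ with $s_i\eta$, we find
\begin{equation}\label{edge}
2(\mu,\eta)-\mu_i=(\rho_\eta,\alpha_i)\qquad\text{whenever }\mu_i\ne0,\ (\eta,\alpha_i)=1.
\end{equation}
We use this equation in two ways.

First, suppose that $\mu_i\ne0$ and $\alpha_j\perp\alpha_i$. We claim that $\mu_j=0$. The roots orthogonal to a given root form a system of type $A_1^3$, $A_5$ or $D_6$, and in the first case triality permutes the factors. So $\operatorname{Aut}\Delta$ is transitive on ordered pairs of orthogonal roots. The roots $\alpha_p$ and $\theta$ are orthogonal, and both pair to $1$ with $\varpi$. Hence some $\eta\in\mathcal E$ has $(\eta,\alpha_i)=(\eta,\alpha_j)=1$. Replacing $\eta$ by $s_j\eta$ in \eqref{edge} changes the left side by $-2\mu_j$ and does not change the right side. This proves the claim.

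Second, let $p=i_1,\dots,i_r=i$ be the path from $p$ to $i$ in the Dynkin diagram. Put $\beta_i=\alpha_{i_1}+\dots+\alpha_{i_r}$ and $w=s_{i_{r-1}}\cdots s_{i_1}$. Then $w\varpi=\varpi-\beta_i+\alpha_i$, $w^{-1}\alpha_i=\beta_i$ and $\rho_{w\varpi}=w\rho_\varpi$. Since $\rho_\varpi=\rho-\frac{3d}2\varpi$, equation \eqref{edge} for $\eta=w\varpi$ becomes
\begin{equation}\label{path}
2(\mu,\varpi-\beta_i)+\mu_i=\hgt\beta_i-\tfrac{3d}2\qquad\text{whenever }\mu_i\ne0.
\end{equation}

Assume that $a=\mu_p\ne0$. The node $p$ has a single neighbour $p'$, and $\varpi_{p'}=2\varpi-\alpha_p$. By the claim, $\mu=a\varpi+m\varpi_{p'}$ with $m\ge0$. Equation \eqref{path} for $i=p$ says
$$(a+2m)(2|\varpi|^2-1)=1-\tfrac{3d}2=k(2|\varpi|^2-1),$$
so $a+2m=k$. If $m>0$, the difference of the equations for $p$ and $p'$ gives $a+m=-1$. Then $m=k+1<0$, a contradiction. Hence $\mu=k\varpi$.

Assume now that $\mu_p=0$ and $\mu\neq0$, so that $\mu$ is dominant. Choose $i$ nearest to $p$ with $\mu_i>0$. The left side of \eqref{path} is $2(\mu,\varpi)-\mu_i$. It is nonnegative, because $(\varpi_j,\varpi)\ge\frac12$ for all $j$. The right side is negative unless $\g=D_4$ and $i$ is an end node. In that case $\varpi_i\in\mathcal E$, and \eqref{edge} for $\eta=\varpi_i$ gives $2(\mu,\varpi_i)-\mu_i=-2$. This is again impossible for dominant $\mu$.
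\end{proof}

\section{Localization of the affine vertex algebra}\label{loc}
Each $V_N$ defines a coherent sheaf on $\g^{-1}$. Let $\D_N$ be its restriction to $\g^{-1}\setminus\{0\}$, and put $\D=\bigoplus_N\D_N$. This section proves the following result.
\begin{theorem}\label{cdo}
The sheaf $\D$ is supported on $X$, and the products of $V$ make it a CDO on $X$. Every CDO on $X$ is isomorphic to $\D$.
\end{theorem}

We begin by extending the products. The idea of localizing along commuting modes goes back to \cite{MSV}.
\begin{lemma}\label{extend}
For $f\in A$, the localization $V_f=A_f\otimes_AV$ is a graded vertex algebra. The maps $V\to V_f\to V_{fg}$ are homomorphisms.
\end{lemma}
\begin{proof}
For a $\C$-bilinear map $B$ between $A$-modules and $x\in A$, set
$$(\delta_xB)(a,b)=xB(a,b)-B(xa,b),\qquad(\delta'_xB)(a,b)=xB(a,b)-B(a,xb).$$
The map $B$ is bidifferential if all sufficiently long products of these operators kill it. It is enough to test this for $x\in\g^1$. For such $x$ we have
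\begin{align*}
x_{(-1)}a_{(n)}b-(x_{(-1)}a)_{(n)}b&=-\sum_{j\ge1}x_{(-1-j)}a_{(n+j)}b-\sum_{j\ge0}a_{(n-1-j)}x_{(j)}b,\\
x_{(-1)}a_{(n)}b-a_{(n)}x_{(-1)}b&=\sum_{j\ge0}(-1)^j(x_{(j)}a)_{(n-1-j)}b.
\end{align*}
Let $B:V_N\times V_{N'}\to V_{N''}$ be the $(n)$-product. The right sides are finite sums. Each term is a product with a smaller value of $N+N'+N''$, composed with an $A$-linear mode of $x$. By induction, $B$ is bidifferential.

A bidifferential map has a unique bidifferential extension to the localizations, given by the finite expansion of
$$B(a/f^r,b/f^{r'})=\bigl((f-\delta_f)^{-r}(f-\delta_f')^{-r'}B\bigr)(a,b).$$
The same uniqueness holds for any number of arguments. On fixed graded components, the vacuum axioms and the Borcherds identity are finite identities between polydifferential maps. So they pass from $V$ to $V_f$. Uniqueness also gives the compatibility with further localization.
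\end{proof}

Thus $\D$ is a $G^0$-equivariant sheaf of graded vertex algebras. The uniqueness of extensions identifies three further actions. The algebra $A$ acts on $\D$ through the modes $x_{(-1)}$, the operator $L$ acts on $\D_N$ by $N$, and the zero modes of $\g^0$ give the derivative of the $G^0$-action.

Let $R^j$ be the part of $R$ of charge $j$. Then
$$R^2\subset S^2\g^1,\qquad R^1\subset\g^1\otimes\g^0,\qquad R^0\subset(\g^1\otimes\g^{-1})\oplus S^2\g^0.$$
Regard $r\in R^j$ as a quadratic function on $\g$. Its differential $d_yr$ at $y\in X$ lies in $\g^{j-1}$. For $j=0,1$, if the component of $r$ in $\g^1\otimes\g^{j-1}$ is $\sum x_i\otimes z_i$, then $d_yr=\sum x_i(y)z_i$.

\begin{lemma}\label{diff}
For $y\in X$, the space $d_yR^1$ is the stabilizer of $y$ in $\g^0$, and $d_yR^0=\g^{-1}$.
\end{lemma}
\begin{proof}
The point $y$ lies in the minimal nilpotent orbit. By Kostant's theorem, the ideal of the closure of this orbit is generated by $R$ and $\kappa$. The conormal space of the orbit at $y$ is the centralizer $\g_y$, so $d_yR+\C y=\g_y$.

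Hence $d_yR$ is an ideal of $\g_y$ of codimension at most one, and so it contains $[\g_y,\g_y]$. The nilradical of $\g_y$ is a Heisenberg algebra with centre $\C y$, so $y\in[\g_y,\g_y]$. Thus $d_yR=\g_y$. Now take the components of charge $0$ and $-1$.
\end{proof}

\subsection{Proof of Theorem \ref{cdo}: existence}
\emph{Degree $0$.} The algebra $V_0$ is a quotient of $A$. The part of charge $2$ of $V(2\theta)$ is the Cartan square of $\g^1$, and $R^2$ is its complement. By Kostant's theorem and Lemma \ref{rel}, $V_0$ is a quotient of $\C[\overline X]$. Each graded piece of $\C[\overline X]$ is an irreducible $\g^0$-module containing a power of $e_\theta$. So Lemma \ref{rel} also gives $V_0=\C[\overline X]$.

Thus $\D_0=\OO_X$. Outside $X$ the vacuum vector is zero, hence so is $\D$.

\emph{Degree $1$.} Since $V_1=A\,\partial\g^1+A\,\g^0$ and $G^0$ is transitive on $X$, we have surjections
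$$\OO_X\otimes\g^0\to\T(\D)\to\T_X.$$
For $r=\sum x_i\otimes z_i\in R^1$ we have $0=s(r)\equiv\sum(x_i)_{(-1)}z_i$ modulo $\partial\g^1$. So $r$ lies in the kernel of the first map. By Lemma \ref{diff}, these elements generate the kernel of the composite map. Therefore $\T(\D)=\T_X$. The surjection $\Omega_X\to\Omega(\D)$ respects the pairings with $\T_X$, so it is also injective.

\emph{All degrees.} We now know that $\U=U(\D_{\le1})$ is a CDO. The map $\U\to\D$ is injective by Lemma \ref{ideal}.

Let $f\in\m$, so that $X_f$ is affine. Through the modes $x_{(-1)}$, the element $f$ acts on $\operatorname{gr}\U(X_f)$ by multiplication. It therefore acts bijectively on $\U(X_f)$, and $\U(X_f)$ is an $A_f$-submodule of $V_f$.

Take $r\in R^0$, with component $\sum x_i\otimes z_i$ in $\g^1\otimes\g^{-1}$. Since $s(r)=0$ and $\U$ contains $\g^0$, we have $\sum(x_i)_{(-1)}z_i\in\U(X_f)$. So the subsheaf of $\D_2/\U_2$ generated by $\g^{-1}$ is a quotient of the cokernel of
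$$A\otimes R^0\to A\otimes\g^{-1}.$$
By Lemma \ref{diff} and Nakayama's lemma, this cokernel vanishes near $X$. Hence the vertex algebra $\U(X_f)$ contains $\g$, and with it the image of $V$. Being an $A_f$-submodule, it equals $V_f$.

\subsection{Proof of Theorem \ref{cdo}: uniqueness}
By Section \ref{gms}, it suffices to show that closed global $3$-forms on $X$ are exact and that $H^1(X,\Omega^2_X)=0$.

A closed form of nonzero charge is exact, by Cartan's formula for the Euler vector field. There are no global $3$-forms of charge $0$, by \eqref{ext} and because $H^j(Y,\Omega_Y^r)=0$ for $j\ne r$.

In charge $0$, the group $H^1(X,\Omega_X^2)$ is the kernel of $H^1(Y,\Omega^1_Y)\to H^2(Y,\Omega_Y^2)$. This kernel is zero by the hard Lefschetz theorem.

In charge $n\ne0$ it is enough to show that $H^1(Y,\Omega^r_Y(n))=0$ for $r=1,2$. For $n<0$ this is Akizuki--Nakano vanishing, since $r+1<\dim Y$. Let $n>0$. By \cite{Ko}, $\Omega_Y^r$ is a sum of irreducible bundles with highest weights $w\rho_\s-\rho_\s$. Here $w=s_\alpha$ if $r=1$, and $w=s_\alpha s_{\alpha'}$ with $\alpha'$ adjacent to $\alpha$ if $r=2$. The negative values of $(w\rho_\s,\beta)$, $\beta\in\Phi$, are $-1,\dots,-r$. So $w\rho_\s+n\lambda$ is singular for $n\le r$ and strictly dominant for $n>r$. Bott's theorem gives the required vanishing.\qed

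\section{The cohomology of the three cones}\label{coh}
\begin{theorem}\label{main}
The map $V_k(\g)\to H^0(X,\D)$ is an isomorphism of vertex algebras. For $i>0$ there are isomorphisms of $V$-modules
$$H^i(X,\D)\cong\begin{cases}\sigma V&\text{if $i=d-1$ or $i=2d-1$,}\\ \sigma^2V&\text{if $i=3d-2$,}\\0&\text{otherwise.}\end{cases}$$
\end{theorem}

Call a $V$-module $M$ a \emph{torsion module} if it satisfies three conditions:
\begin{enumerate}
\item $M=\bigoplus_{N\in\Z_{\ge0}}M_N$;
\item $M$ is a sum of finite-dimensional irreducible $\g^0$-modules;
\item every vector of $M$ is killed by a power of $\m$.
\end{enumerate}
Subquotients of torsion modules are torsion modules. Put
$$a(M)=\dim M_{d/2,-d},\qquad b(M)=\dim M_{0,-2d}.$$

\begin{lemma}\label{tors}
Let $M$ be a torsion module. If $(a(M),b(M))$ equals $(0,0)$, $(1,0)$ or $(0,1)$, then $M$ is isomorphic to $0$, $\sigma V$ or $\sigma^2V$, respectively.
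\end{lemma}
\begin{proof}
Let $M\ne0$, and let $N$ be its least $L$-weight. The vectors of $M_N$ killed by $\m$ form a nonzero $\g^0$-module. Choose a $\g^0$-highest weight vector $v$ in it.

In $\sigma^{-1}M$, a mode $x_{(n)}$ with $n>0$ acts by an operator that lowers the original $L$-weight by $n$, so it kills $v$. The zero modes of $\g^1$ act by elements of $\m$, so they kill $v$ as well. Thus $v$ is a $\widehat\g$-highest weight vector of $\sigma^{-1}M$, and its weight is dominant integral for $\s$. By Proposition \ref{hw}, the submodule it generates has $V$ or $\sigma V$ as a quotient.

So every nonzero torsion module has a subquotient $\sigma V$ or $\sigma^2V$. The functions $a$ and $b$ are additive in exact sequences, and $a(\sigma V)=b(\sigma^2V)=1$ by \eqref{flow}. Hence $M$ has length at most $a(M)+b(M)$, with composition factors among $\sigma V$ and $\sigma^2V$. The lemma follows.
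\end{proof}

\begin{lemma}\label{two}
The space $H^i(X,\D)_{0,-2d}$ has dimension $1$ for $i=3d-2$ and is zero otherwise. The space $H^i(X,\D)_{d/2,-d}$ has dimension $1$ for $i=d-1,\,2d-1$ and is zero otherwise.
\end{lemma}
\begin{proof}
The first space is $H^i(Y,\OO(-2d))=H^i(Y,K_Y)$, so the first claim is clear.

The second space is the cohomology of the part of charge $-d$ of $\pi_*\D_{d/2}$. By \eqref{pbw} and \eqref{ext}, this sheaf has a finite filtration whose quotients are the irreducible summands of the degree $d/2$ part of
\begin{equation}\label{gr}
\OO(-d)\otimes\bigotimes_{j\ge1}S\bigl((\T_Y\oplus\Omega_Y\oplus\OO^{\oplus2})[j]\bigr).
\end{equation}
The highest weight of such a summand is $\nu-d\lambda$, where $\nu$ is a sum of $r\le d/2$ elements of $\Phi\cup-\Phi$.

Put $\rho'=\rho_\s-d\lambda$. By \eqref{phi}, $(\rho',\lambda)=0$ and
$$|\rho_\s|^2-|\rho'|^2=d^2|\lambda|^2=\tfrac12d(3d-2).$$
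For $\beta\in\Phi$ the number $(\rho',\beta)=\hgt\beta-d$ lies between $1-d$ and $d-1$. The two extreme values occur only at $\alpha$ and at $\theta_\s$. Therefore
$$|\nu+\rho'|^2-|\rho'|^2=|\nu|^2+2(\nu,\rho')\le2r^2+2r(d-1)\le\tfrac12d(3d-2).$$
So $|\nu+\rho'|\le|\rho_\s|$, with equality exactly for $\nu=\frac d2\theta_\s$ and $\nu=-\frac d2\alpha$. By Bott's theorem all other summands are acyclic. Each of these two weights occurs once in \eqref{gr}. They come from the highest weights of $S^{d/2}(\T_Y[1])$ and $S^{d/2}(\Omega_Y[1])$.

Consider $\xi=\rho'+\frac d2\theta_\s$. It pairs positively with the positive roots outside $\Phi$. For $\beta\in\Phi$,
$$(\xi,\beta)=\hgt\beta-d+\tfrac d2(\theta_\s,\beta).$$
We read two facts from the diagrams of $A_3$, $D_5$ and $E_6$.
\begin{itemize}
\item Among the simple roots orthogonal to $\theta_\s$, the component of $\alpha$ has type $A_{d-1}$, with $\alpha$ at one end. So exactly $d-1$ roots of $\Phi$ are orthogonal to $\theta_\s$. Their heights are $1,\dots,d-1$, and they pair negatively with $\xi$.
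\item The simple roots not orthogonal to $\theta_\s$ are at distance $d/2$ from $\alpha$. So the other roots of $\Phi$ have height greater than $d/2$, and they pair positively with $\xi$.
\end{itemize}
Hence $\xi$ is regular, and the first summand contributes $\C$ in degree $d-1$.

Let $w_0$ be the longest element of the stabilizer of $\lambda$ in the Weyl group of $\s$. Then $-w_0$ fixes $\rho'$, sends $\theta_\s$ to $-\alpha$, and sends $\Phi$ to $-\Phi$. So $\rho'-\frac d2\alpha=-w_0\xi$ is regular, and the second summand contributes $\C$ in degree $|\Phi|-(d-1)=2d-1$.

The two degrees differ by $d\ge2$, so no cancellation occurs in the spectral sequence of the filtration.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Choose a basis $\{x_i\}$ of $\g^1$. By Lemma \ref{extend}, the augmented \v Cech complex
$$V\to\bigoplus_iV_{x_i}\to\bigoplus_{i<j}V_{x_ix_j}\to\cdots$$
is a complex of $V$-modules. Its cohomology groups are the kernel and the cokernel of $V\to H^0(X,\D)$, together with the groups $H^i(X,\D)$ for $i>0$.

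These are the local cohomology groups $H^*_\m(V)$, so each of their vectors is killed by a power of $\m$. They are rational $G^0$-modules, because the $\D_N$ are equivariant coherent sheaves. Their $L$-weights are nonnegative integers. Hence they are all torsion modules.

By \eqref{bound}, $a(V)=b(V)=0$. Lemma \ref{two} now shows that $(a,b)=(1,0)$ for $H^{d-1}(X,\D)$ and $H^{2d-1}(X,\D)$, and $(a,b)=(0,1)$ for $H^{3d-2}(X,\D)$. For the remaining groups, including the kernel and the cokernel, $(a,b)=(0,0)$. Lemma \ref{tors} completes the proof.\qed

\begin{rem}
The grading of $\D$ comes from the conformal vector $\omega_\g+\partial\varpi$. Its central charge is $-6d-2+12d=2\dim X$, as predicted in \cite{ELS}.
\end{rem}

\begin{cor}\label{aabn}
For the cone of pure spinors, $H^3(X,\D)$ is an irreducible $H^0(X,\D)$-module, generated by an $\s$-invariant class of $L$-weight $2$ and charge $-4$. There are isomorphisms of $\s$-modules
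$$H^3(X,\D)_{N+n+2,\,n-4}\cong H^0(X,\D)_{N,n}\cong\bigl(H^3(X,\D)_{N+n+2,\,-n-4}\bigr)^*.$$
\end{cor}
\begin{proof}
All but the last isomorphism follow from Theorem \ref{main} and \eqref{flow}. The Chevalley involution of $\g$ gives $V_{N,n}\cong(V_{N+2n,-n})^*$, and we apply \eqref{flow} once more.
\end{proof}

\begin{rem}
Corollary \ref{aabn} provides the bijection conjectured in \cite[\S2.2]{AABN}. The vanishing of $H^i$ for $i\ne0,3$, argued for in \cite[\S2.4]{AABN}, holds for $i\le6$. It fails exactly in degrees $7$ and $10$.
\end{rem}

\section{Explicit decompositions and partition functions}\label{expl}
\subsection{Decompositions in types $E_6$ and $E_7$}
Let $\lambda^*$ be the highest weight of the $\s$-module $\g^{-1}$. Let $\mathcal L_n$ be the irreducible $\widehat\s$-module of level $k$ with highest weight $n\lambda$ for $n\ge0$, and with highest weight $|n|\lambda^*$ for $n\le0$. Let $F_n$ be the Fock module of charge $n$ for the field $\varpi$. By \cite[Theorem 5.1]{AKMPP}, $V=\bigoplus_n\mathcal L_n\otimes F_n$ in these two types. Theorem \ref{main} therefore gives the following $\widehat{\g^0}$-decompositions.
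\begin{center}
\begin{tabular}{c|c|c}
Pure spinors&Cayley cone&Decomposition\\\hline
$H^0$&$H^0$&$\bigoplus_n\mathcal L_n\otimes F_n$\\
$H^3,\ H^7$&$H^5,\ H^{11}$&$\bigoplus_n\mathcal L_{n+d}\otimes F_n$\\
$H^{10}$&$H^{16}$&$\bigoplus_n\mathcal L_{n+2d}\otimes F_n$
\end{tabular}
\end{center}

\subsection{Partition functions}
Set $\ch M=\sum q^Nt^n\ch_\s M_{N,n}$. As in \cite{AABN} and \cite{ELS}, the partition function counts the first two nonzero groups:
$$Z=\ch H^0(X,\D)-\ch H^{d-1}(X,\D).$$
By Theorem \ref{main}, $Z$ is the difference of the characters of the irreducible $\widehat\g$-modules of level $k$ with highest weights $0$ and $k\varpi$. Put
$$\varphi=\prod_{j\ge1}(1-q^j),\qquad\Theta(x)=\prod_{j\ge0}(1-q^jx)(1-q^{j+1}x^{-1}).$$
Let $\Lambda$ be the set of $\s$-weights of $\g^1$, which is the Weyl group orbit of $\lambda$. For $\mu\in\Lambda$ put
$$c_\mu=\varphi^{-2}\prod_{(\beta,\mu)=1}\Theta(e^{-\beta})^{-1},$$
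where $\beta$ runs over roots of $\s$.

\begin{theorem}\label{char}\
\begin{enumerate}
\item In all three cases,
$$Z=\sum_{n\in\Z}\sum_{m\ge0}t^nq^{m(n+d)+dm^2/2}\sum_{\mu\in\Lambda}c_\mu e^{(n+dm)\mu}.$$
\item For $\g=D_4$, we have $Z=\Theta(t^2)\big/\prod_{\mu\in\Lambda}\Theta(te^\mu)$.
\item For $\g=E_6$, we have $Z=\mathcal N(t)\big/\bigl(\varphi^6\prod_{\mu\in\Lambda}\Theta(te^\mu)\bigr)$, where
$$\mathcal N(t)=\sum_{j\in\Z}\ \sum_{\nu\in j\lambda+Q}\chi(j)\,t^je^\nu q^{|\nu|^2/2+j(j-8)/24}.$$
Here $Q$ is the root lattice of $D_5$, and $\chi(j)=1,0,-1$ for $j\equiv0,1,2 \bmod 3$.
\end{enumerate}
The right sides in \textup{(2)} and \textup{(3)} are expanded in the annulus $|q|<|t|<1$, with $|e^\mu|=1$.
\end{theorem}
\begin{proof}
By \eqref{flow}, spectral flow acts on characters by $(\sigma f)(t)=q^{d/2}t^{-d}f(qt)$. Since $d$ is even, Theorem \ref{main} gives
$$\sum_i(-1)^i\ch H^i(X,\D)=(1-\sigma)^2\ch V=(1-\sigma)Z.$$
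The left side can also be computed by the fixed point formula on $Y$, applied to \eqref{gr} with $\OO(n)$ in place of $\OO(-d)$. This yields
\begin{equation}\label{rec}
(1-\sigma)Z=\sum_{n\in\Z}t^n\sum_{\mu\in\Lambda}c_\mu e^{n\mu}.
\end{equation}
For the coefficients $Z_n$ of $t^n$, this says $Z_n=\sum_\mu c_\mu e^{n\mu}+q^{n+3d/2}Z_{n+d}$. Iterating gives (1). It also shows that $Z$ is the only solution of \eqref{rec} whose $q$-exponents are bounded below.

Let $F(t)$ be the right side of (2) or (3). For $|q|<1$ and a generic point of the compact torus of $\s$, it is meromorphic in $t\in\C^*$. We have $\Theta(qx)=-x^{-1}\Theta(x)$, and the shift $j\mapsto j+12$ gives $\mathcal N(qt)=q^{-2}t^{-12}\mathcal N(t)$. In both cases it follows that $q^{d/2}t^{-d}F(qt)=F(t)$.

Let $F^+$ be the expansion of $F$ in $|q|<|t|<1$. Its $q$-exponents are bounded below, and $\sigma F^+$ is the expansion of $F$ in $1<|t|<|q|^{-1}$. The only poles between the two annuli are simple poles at $t=e^{-\mu}$. So $F^+$ satisfies \eqref{rec} provided that
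$$\lim_{t\to e^{-\mu}}(1-te^\mu)F(t)=c_\mu\qquad(\mu\in\Lambda).$$
By Weyl symmetry we may take $\mu=\lambda$. Note that $\Theta(x)/(1-x)\to\varphi^2$ as $x\to1$.

In case (2), the other elements of $\Lambda$ are $\lambda-\beta$ for $\beta\in\Phi$, and $-\lambda$. The factor of $-\lambda$ cancels the numerator, so the limit is $c_\lambda$.

In case (3), write $\lambda=\frac12(\epsilon_1+\dots+\epsilon_5)$. The other elements of $\Lambda$ are $\lambda-\beta$ for $\beta\in\Phi$, and the five weights $\epsilon_i-\lambda$. It remains to prove
\begin{equation}\label{theta}
\mathcal N(e^{-\lambda})=\varphi^6\prod_{i=1}^5\Theta(e^{\epsilon_i-2\lambda}).
\end{equation}
Substitute $\nu=\xi+j\lambda$ with $\xi\in Q$. Put $u=(\xi,\lambda)\in\Z$ and $y=4j+3u-1$. Then $\chi(j)=-\left(\frac y3\right)$, and the coefficient of $e^\xi$ on the left of \eqref{theta} is
$$-q^{|\xi|^2/2-(3u-1)^2/24}\sum_{y\equiv3u-1\ (4)}\Bigl(\frac y3\Bigr)q^{y^2/24}.$$
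For odd $u$ the terms $y$ and $-y$ cancel. For $u=-2l$, Euler's pentagonal theorem shows that the coefficient is $(-1)^l\varphi\,q^{(|\xi|^2-3l^2-l)/2}$.

The vectors $\xi\in Q$ with $u=-2l$ are exactly the sums $\sum n_i(\epsilon_i-2\lambda)$ with $n_i\in\Z$ and $\sum n_i=l$. For these, $|\xi|^2=\sum n_i^2+3l^2$. Hence
$$\mathcal N(e^{-\lambda})=\varphi\prod_{i=1}^5\sum_{n\in\Z}(-1)^nq^{n(n-1)/2}e^{n(\epsilon_i-2\lambda)}.$$
The Jacobi triple product identity now gives \eqref{theta}.
\end{proof}

\begin{rem}
The vectors $(\nu,(j-4)/\sqrt{12})$ with $\nu\in j\lambda+Q$ form the weight lattice of $E_6$, and the class of $j$ modulo $3$ labels the cosets of the root lattice. So $t^{-4}q^{2/3}\mathcal N(t)$ is the difference of the theta functions of the two nontrivial cosets. Up to the normalizing monomial in $q$ and $t$, part (3) is therefore formula (37) of \cite{ELS}, and part (2) is their formula (19).
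\end{rem}

\end{document}
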